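\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}

\newcommand{\dR}{\mathbb{R}}
\newcommand{\dZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ent}{\mathbf{Ent}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition} \newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Complete logarithmic Sobolev inequalities on the line and the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a logarithmic Sobolev inequality on the real line always extends to matrix-valued functions, with the same constant. The criterion of Bobkov and G\"otze therefore characterizes the complete inequality. The scalar and complete constants also agree for birth and death chains, for the circle and for spheres. This answers a question of Gao, Junge, LaRacuente and Li about the circle, and their general question in the case of the line. Gaussian concentration for matrix-valued functions of independent variables follows.
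\end{abstract}

\section{Introduction}

This paper deals with entropy inequalities for functions whose values are positive matrices. Such inequalities control the concentration of random matrices and the return to equilibrium of quantum Markov semigroups. In both applications the constant should not depend on the size of the matrices. For the Poincar\'e inequality this comes for free, since one can argue entry by entry. Nothing of the kind is available for entropy, and it is not known in general whether a scalar logarithmic Sobolev inequality implies its matrix version. We solve this problem on the real line.

\medskip

Let $\cP_d$ be the cone of positive definite $d\times d$ complex matrices. Given a probability measure $\mu$ and a function $F$ with values in $\cP_d$, set
$$\ent_\mu(F)=\int \tr (F\log F)\,d\mu-\tr\Big[\Big(\int F\,d\mu\Big)\log\Big(\int F\,d\mu\Big)\Big].$$
On a Riemannian manifold, let $C_d$ be the best constant in
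\begin{equation}\label{eq:ls}
\ent_\mu(F)\le C_d\int\sum_i\tr\big(\partial_iF\;\partial_i\log F\big)\,d\mu .
\end{equation}
For $d=1$ the integrand is $|\nabla F|^2/F$, and this is the usual logarithmic Sobolev inequality. When $C_{\rm c}:=\sup_dC_d$ is finite one speaks of a \emph{complete} (modified) logarithmic Sobolev inequality. Markov chains have analogous constants. Plainly $C_{\rm c}\ge C_1$.

The complete inequality is stable under products, by a result of Chen and Tropp \cite{CT}, and it holds for Gaussian measures \cite{CH}. Li, Junge and LaRacuente \cite{LJL} extended to matrices the dimension-free Bakry--\'Emery criterion and the principle of bounded perturbations. Finiteness of $C_{\rm c}$ is also known for compact manifolds \cite{BGJ} and for finite reversible chains \cite{LJL,GR}. Gao, Junge, LaRacuente and Li \cite{GJLL} bounded $C_{\rm c}$ by the uniform mixing time. For a finite chain they deduced a bound by the scalar logarithmic Sobolev constant, with a loss of order $\log\log(1/\min\mu)$. These estimates involve more than $C_1$: they need curvature, or a bounded heat kernel. Moreover it is shown in \cite{GJLL} that hypercontractivity, the $L^2$ form of \eqref{eq:ls} and Rothaus' lemma all fail for matrices. At the end of that paper the authors ask whether $C_{\rm c}=C_1$ for classical symmetric semigroups. They single out the heat semigroup on the circle, for which $C_1=1/2$ by a theorem of Weissler \cite{We}.

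Our argument loosely resembles the treatment of scalar inequalities on $\dR$ by Barthe and Roberto \cite{BR}, who follow a method of Miclo and Roberto. Running along the line, they replace a function by a monotone one of controlled energy. Then they split the entropy according to the level sets of the new function. For matrices, our level sets are the spectral projections $\{F(x)>\gamma S(x)\}$, where $S(x)$ is the integral of $F$ up to $x$. We also use a decreasing rearrangement, in an auxiliary variable, of $F(x)$ relative to $S(x)$. The use of a moving reference is essential. If $F$ is a rotating matrix then its eigenvalues are constant, and a rearrangement relative to the identity loses all the entropy.

The construction is described in Section~2. It turns a sequence of matrices into a family of scalar sequences with the same total entropy and no larger increments. It relies on Frenkel's integral formula \cite{Fr}. The idea of describing a single pair of matrices by a pair of functions is present in the work of Hirche and Tomamichel \cite{HiT}, and in a related form in that of Hein\"avaara \cite{He}. What we add is a way to glue these descriptions along a line. In Section~3 we deduce that $C_{\rm c}=C_1$ for birth and death chains. Section~4 is devoted to diffusions. Theorem~\ref{th:line} gives $C_{\rm c}=C_1$ for every measure on $\dR$, with no assumption of regularity or convexity, and hence a Hardy-type characterization. The circle has no endpoint to start from and needs another argument, which works on compact manifolds. Theorem~\ref{th:manifold} yields $C_{\rm c}=C_1=1/(2n)$ on the sphere $\mathbb S^n$ for all $n\ge1$, whereas the curvature criterion gives $1/(2(n-1))$ for $n\ge2$. In Section~5 we obtain Gaussian concentration for matrix-valued functions of independent real variables which satisfy a scalar logarithmic Sobolev inequality. Huang and Tropp \cite{HuT} proved such bounds under a curvature assumption, while the Poincar\'e inequality gives exponential tails \cite{ABY}. We do not decide whether $C_{\rm c}=C_1$ on arbitrary state spaces.

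\bigskip

Let us fix some notation. For a Hermitian matrix $X$ we write $X_+$ and $X_-$ for its positive and negative parts. The projection onto the range of $(X-Y)_+$ is denoted by $\{X>Y\}$. For $A,B\in\cP_d$ we set
$$D(A\|B)=\tr\big(A\log A-A\log B-A+B\big),\qquad
|X|_A^2=\int_0^\infty\tr\big[\big((A+r)^{-1}X\big)^2\big]\,dr .$$
The same notation is used for positive numbers. The integrand in \eqref{eq:ls} equals $|\nabla F|_F^2:=\sum_i|\partial_iF|_F^2$. A function $F$ with values in $\cP_d$ is called \emph{admissible} if $F$ and $F^{-1}$ are bounded and, on a continuous space, $F$ is locally Lipschitz. All best constants refer to admissible functions. The facts we need about $D$ and $|\cdot|_A$ are gathered in the Appendix.

\section{Rearrangement along the line}

Both the relative entropy and the difference of two logarithms can be written in terms of level sets. The first formula below is due to Frenkel \cite{Fr}, in the form used in \cite{HiT}. The second one is a version of the operator layer cake formula of Cheng and Liu \cite{CL}. A proof is given in the Appendix.

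\begin{lemma}\label{lem:cake}
Let $A,S\in\cP_d$ and let $X$ be Hermitian. Then
\begin{align}
D(A\|S)&=\int_0^1\tr(A-\gamma S)_-\,\frac{d\gamma}{\gamma}+\int_1^\infty\tr(A-\gamma S)_+\,\frac{d\gamma}{\gamma},\label{eq:frenkel}\\
\tr X(\log A-\log S)&=\int_0^\infty\Big(\tr\big(X\{A>\gamma S\}\big)-\ind_{\gamma<1}\tr X\Big)\frac{d\gamma}{\gamma}.\label{eq:cake}
\end{align}
\end{lemma}

This suggests the following notion.

\begin{definition}
A pair $(f,s)$ of positive integrable functions on a measure space $(U,m)$ \emph{represents} the pair $(A,S)\in\cP_d^2$ if
$$\int(f-\gamma s)_+\,dm=\tr(A-\gamma S)_+\qquad\forall\gamma>0 .$$
\end{definition}

For small $\gamma$ the right side is $\tr A-\gamma\tr S$. Comparing values and slopes at $0$ gives $\int f\,dm=\tr A$ and $\int s\,dm=\tr S$. Since $x_+-x_-=x$, it follows that $\int(\alpha f+\beta s)_+dm=\tr(\alpha A+\beta S)_+$ for all real $\alpha,\beta$. Three consequences will be used.

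\smallskip
(R1) If $\alpha,\beta,\alpha',\beta'\ge0$, $\alpha+\beta>0$ and $\alpha'+\beta'>0$, then $(\alpha f+\beta s,\alpha'f+\beta's)$ represents $(\alpha A+\beta S,\alpha'A+\beta'S)$.

(R2) $\int D(f\|s)\,dm=D(A\|S)$, by \eqref{eq:frenkel} applied to matrices and to numbers. Equivalently $\int f\log(f/s)\,dm=\tr A(\log A-\log S)$.

(R3) If $A\le\gamma S$ then $f\le\gamma s$ almost everywhere.
\smallskip

Every pair has a monotone representation. Indeed the function
$$h(\gamma)=\tr(A-\gamma S)_+=\max_{0\le P\le I}\tr P(A-\gamma S)$$
is convex, has slope $-\tr S$ near $0$ and vanishes for large $\gamma$. Hence there is a non-increasing function $a$ on $(0,\tr S)$, bounded and bounded away from zero, such that the length of $\{a>\gamma\}$ is $-h'(\gamma+)$. By integration, $(a,1)$ represents $(A,S)$ for Lebesgue measure. We call $a$ the \emph{rearrangement of $A$ relative to $S$}. When $A-\gamma S$ is invertible, which excludes finitely many $\gamma$, differentiating $h$ gives
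\begin{equation}\label{eq:length}
|\{a>\gamma\}|=\tr\big(S\{A>\gamma S\}\big).
\end{equation}
The next lemma says that rearranging two matrices relative to a third one does not increase their relative entropy.

\begin{lemma}\label{lem:rearr}
Let $A,B,S\in\cP_d$, and let $a,b$ be the rearrangements of $A,B$ relative to $S$. Then
$$\int_0^{\tr S}D\big(a(u)\|b(u)\big)\,du\le D(A\|B).$$
\end{lemma}

\begin{proof}
Let $0\le P\le I$ and $v=\tr SP$. For every $t>0$,
$$\tr AP\le\tr(A-tS)_++tv=\int(a-t)_+\,du+tv .$$
Since $a$ is non-increasing, the infimum over $t$ of the right side is $\int_0^va\,du$. We choose $P=\{B>\gamma S\}$. By \eqref{eq:length} and the monotonicity of $b$, for almost every $\gamma$ the interval $(0,v)$ coincides with $\{b>\gamma\}$ up to a null set. Thus
$$\tr\big(A\{B>\gamma S\}\big)\le\int_{\{b>\gamma\}}a\,du .$$
We insert this bound in \eqref{eq:cake}. Since $\tr A=\int a\,du$, Fubini's theorem gives
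$$\tr A(\log B-\log S)\le\int a\log b\,du .$$
On the other hand $\tr A(\log A-\log S)=\int a\log a\,du$ by (R2). It remains to subtract, and to use $\tr(B-A)=\int(b-a)\,du$.
\end{proof}

\begin{proposition}\label{prop:chain}
Let $F_0,\dots,F_N\in\cP_d$. Let $\mu=(\mu_0,\dots,\mu_N)$ be a probability vector with $\mu_0>0$, and set $S_k=\sum_{j\le k}\mu_jF_j$. There exist positive integrable functions $f_0,\dots,f_N$ on $(0,1)$ such that, with $s_k=\sum_{j\le k}\mu_jf_j$,
\begin{enumerate}
\item[(i)] $(f_k,s_k)$ represents $(F_k,S_k)$ for every $k$;
\item[(ii)] $\int_0^1D(f_j\|f_k)\,du\le D(F_j\|F_k)$ whenever $|j-k|=1$;
\item[(iii)] $\int_0^1\ent_\mu\big(k\mapsto f_k(u)\big)\,du=\ent_\mu(k\mapsto F_k)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We start with the constant function $f_0=\tr F_0$, for which (i) is clear. Assume that $f_0,\dots,f_k$ have been built. Let $a$ and $b$ be the rearrangements of $F_k$ and $F_{k+1}$ relative to $S_k$. The measure $s_k(u)\,du$ has no atoms and has mass $\tr S_k$. By (i), the decreasing rearrangement of $f_k/s_k$ with respect to this measure is $a$. According to Ryff's theorem \cite[Chapter~2, Section~7]{BS}, a non-negative function on a finite measure space without atoms is the composition of its decreasing rearrangement with a measure preserving map. So there is a map $\pi$, sending $s_k(u)\,du$ to Lebesgue measure on $(0,\tr S_k)$, such that $f_k=s_k\cdot(a\circ\pi)$ almost everywhere. We define
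$$f_{k+1}=s_k\cdot(b\circ\pi).$$
Then $(f_{k+1},s_k)$ represents $(F_{k+1},S_k)$, and (R1) gives (i) at rank $k+1$. By homogeneity of $D$ and Lemma~\ref{lem:rearr},
$$\int_0^1D(f_k\|f_{k+1})\,du=\int_0^{\tr S_k}D(a\|b)\,du\le D(F_k\|F_{k+1}).$$
The same argument applies with $a$ and $b$ exchanged. This proves (ii).

For (iii) we use the telescoping identity
$$\ent_\mu(F)=\sum_{k=0}^N\mu_k\tr F_k(\log F_k-\log S_k)+\sum_{k=1}^N\tr S_{k-1}(\log S_{k-1}-\log S_k),$$
which holds for scalar sequences as well. The pair $(f_k,s_k)$ represents $(F_k,S_k)$. The pair $(s_{k-1},s_k)$ represents $(S_{k-1},S_k)$, by (R1) applied to $(f_k,s_{k-1})$. Hence by (R2) each term above is the integral of its scalar counterpart.
\end{proof}

Note that (ii) only concerns neighbouring indices. This is where the geometry of the line comes in.

\section{The example of birth and death chains}

For a chain on $\dZ$ with nearest neighbour jumps, the entropy production is a sum of terms
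$$\tr(A-B)(\log A-\log B)=D(A\|B)+D(B\|A).$$
Proposition~\ref{prop:chain} applies directly, and even allows different weights on the two summands.

\begin{theorem}\label{th:bd}
Let $\mu$ be a probability measure on $\dZ$ and let $c_k,c_k'\ge0$. If the inequality
\begin{equation}\label{eq:bd}
\ent_\mu(F)\le\sum_{k\in\dZ}\Big(c_k\,D\big(F(k+1)\|F(k)\big)+c_k'\,D\big(F(k)\|F(k+1)\big)\Big)
\end{equation}
holds for all admissible scalar functions, then it holds for all $d\ge1$ and all admissible $F:\dZ\to\cP_d$.
\end{theorem}

\begin{proof}
Let $a<b$ be integers with $\mu((-\infty,a])>0$, and let $p(k)=\min(\max(k,a),b)$. We apply Proposition~\ref{prop:chain} to $F(a),\dots,F(b)$ and to the image of $\mu$ under $p$. This gives functions $f_a,\dots,f_b$. For each $u$ the scalar function $k\mapsto f_{p(k)}(u)$ is admissible. We write \eqref{eq:bd} for it and integrate in $u$. By (ii) and (iii), $\ent_\mu(F\circ p)$ is at most the right side of \eqref{eq:bd}. Finally $a$ and $b$ can be chosen so that $\mu([a,b])$ is arbitrarily close to $1$. As $F$ is bounded, $\ent_\mu(F\circ p)$ is then arbitrarily close to $\ent_\mu(F)$.
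\end{proof}

\begin{corollary}
Let $(P_t)$ be the semigroup of a finite irreducible birth and death chain, with invariant probability $\mu$, and let $\kappa>0$. If
$$\ent_\mu(P_tF)\le e^{-\kappa t}\,\ent_\mu(F)\qquad\forall t\ge0$$
for positive scalar functions, then the same holds for functions with values in $\cP_d$, for every $d$.
\end{corollary}

\begin{proof}
Let $b_k$ be the birth rates. For each $d$, differentiation in $t$ and Gronwall's lemma show that the decay estimate is equivalent to \eqref{eq:bd} with $c_k=c_k'=\mu(k)b_k/\kappa$.
\end{proof}

\section{The case of diffusions}

\subsection{Measures on the line. A Hardy-type criterion}

We need a continuous version of Proposition~\ref{prop:chain}. The energy is compared point by point, so that it can later be integrated against any weight.

\begin{proposition}\label{prop:line}
Let $\mu$ be a probability measure on $\dR$, let $F:\dR\to\cP_d$ be admissible and let $\varepsilon>0$. There exist a finite measure space $(U,m)$ and a measurable family $(f_u)_{u\in U}$ of admissible scalar functions such that
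$$\int\ent_\mu(f_u)\,dm(u)\ge\ent_\mu(F)-\varepsilon$$
and, for Lebesgue almost every $x$,
$$\int\frac{f_u'(x)^2}{f_u(x)}\,dm(u)\le(1+\varepsilon)\,|F'(x)|^2_{F(x)} .$$
\end{proposition}

\begin{proof}
Fix $M$ with $M^{-1}I\le F\le MI$. Choose $a<b$ such that $\mu_0:=\mu((-\infty,a])>0$ and $\mu([a,b])$ is close to $1$. Given a subdivision $a=x_0<\dots<x_N=b$, let $p(x)$ be the smallest $x_k\ge x$, with $p(x)=b$ for $x>b$. If $\mu([a,b])$ is close enough to $1$, then all sufficiently fine subdivisions satisfy
\begin{equation}\label{eq:disc}
\ent_\mu(F\circ p)\ge\ent_\mu(F)-\varepsilon/2,
\end{equation}
and also $F(x)\le(1+\varepsilon)F(y)$ whenever $x,y$ lie in the same interval $[x_{k-1},x_k]$. From now on $a$ and $b$ are fixed. Set
$$F_k=F(x_k),\qquad \ell_k=\int_{x_{k-1}}^{x_k}|F'(x)|_{F(x)}\,dx .$$
Let $A$ belong to the segment joining $F_{k-1}$ and $F_k$. For $x\in[x_{k-1},x_k]$ we have $F(x)\le(1+\varepsilon)A$, so $|\cdot|_A^2\le(1+\varepsilon)|\cdot|^2_{F(x)}$ by Lemma~\ref{lem:norm}. The triangle inequality gives $|F_k-F_{k-1}|_A^2\le(1+\varepsilon)\ell_k^2$. By the same lemma,
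$$D(F_k\|F_{k-1})+D(F_{k-1}\|F_k)\le(1+\varepsilon)\ell_k^2 .$$

We apply Proposition~\ref{prop:chain} to $(F_k)$ and to the image of $\mu$ under $p$. Let $U=(0,1)$, $dm=s_N\,du$ and $g_k=\sqrt{f_k/s_N}$. Then $m(U)=\tr S_N\le dM$. Since $F_k\le M^2F_0\le M^2S_k/\mu_0$ and $s_k\le s_N$, property (R3) gives $g_k\le M/\sqrt{\mu_0}$ almost everywhere. These two bounds do not depend on the subdivision. Moreover $4(\sqrt s-\sqrt t)^2\le(s-t)(\log s-\log t)$ for $s,t>0$, so that by (ii)
\begin{equation}\label{eq:hell}
4\int(g_k-g_{k-1})^2\,dm\le(1+\varepsilon)\ell_k^2 .
\end{equation}
After removing a null set from $U$, we may assume that $g_k=g_{k-1}$ whenever $\ell_k=0$. For $x\in[x_{k-1},x_k]$ define
$$G_u(x)=g_{k-1}(u)+\frac{g_k(u)-g_{k-1}(u)}{\ell_k}\int_{x_{k-1}}^x|F'(y)|_{F(y)}\,dy,$$
the last term being omitted if $\ell_k=0$. Extend $G_u$ continuously by constants outside $[a,b]$, and let $f_u=G_u^2$. This function is admissible and $(f_u')^2/f_u=4(G_u')^2$. The bound on the energy follows from \eqref{eq:hell}.

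By (iii) and homogeneity, $\int\ent_\mu(f_u\circ p)\,dm=\ent_\mu(F\circ p)$. Let $L$ be the Lipschitz constant of $t\mapsto t^2\log t^2$ on $[0,M/\sqrt{\mu_0}]$. Estimating the two terms of the entropy separately, we get
$$\big|\ent_\mu(f_u)-\ent_\mu(f_u\circ p)\big|\le2L\,\|G_u-G_u\circ p\|_{L^2(\mu)} .$$
By the Cauchy--Schwarz inequality and \eqref{eq:hell}, the integral of the right side against $m$ is at most $L\sqrt{dM(1+\varepsilon)}\,\max_k\ell_k$. This is less than $\varepsilon/2$ for a fine subdivision, and we conclude by \eqref{eq:disc}.
\end{proof}

\begin{theorem}\label{th:line}
Let $\mu$ be a probability measure on $\dR$ and let $d\nu(x)=w(x)\,dx$ be a non-negative measure. Let $C_d\in[0,+\infty]$ be the best constant such that every admissible $F:\dR\to\cP_d$ satisfies
$$\ent_\mu(F)\le C_d\int\tr\big(F'\,(\log F)'\big)\,d\nu .$$
Then $C_d=C_1$ for every $d\ge1$.
\end{theorem}

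\begin{proof}
Testing on scalar multiples of the identity gives $C_d\ge C_1$. Assume that $C_1$ is finite. With the family given by Proposition~\ref{prop:line},
$$\ent_\mu(F)-\varepsilon\le\int\ent_\mu(f_u)\,dm\le C_1\iint\frac{(f_u')^2}{f_u}\,d\nu\,dm\le(1+\varepsilon)\,C_1\int|F'|_F^2\,d\nu .$$
We let $\varepsilon$ tend to $0$.
\end{proof}

By truncation, $4C_1$ is the best constant in $\ent_\mu(g^2)\le C\int(g')^2d\nu$ over locally Lipschitz functions. Bobkov and G\"otze \cite{BG} determined this constant up to numerical factors, by means of Hardy's inequality (see also \cite[Section~2]{BR}). Their result is the case $d=1$ of the next statement, and the general case follows from Theorem~\ref{th:line}.

\begin{corollary}\label{cor:bg}
In the setting of Theorem~\ref{th:line}, let $x_*$ be a median of $\mu$ and define
\begin{align*}
B_+&=\sup_{x>x_*}\mu([x,\infty))\log\Big(\frac1{\mu([x,\infty))}\Big)\int_{x_*}^x\frac1w,\\
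B_-&=\sup_{x<x_*}\mu((-\infty,x])\log\Big(\frac1{\mu((-\infty,x])}\Big)\int_x^{x_*}\frac1w .
\end{align*}
There are numerical constants $k_1,k_2>0$ such that for every $d\ge1$,
$$k_1\max(B_+,B_-)\le C_d\le k_2\max(B_+,B_-).$$
\end{corollary}

\begin{example}\label{ex:sin}
Let $\mu=\nu$ have density $w(x)=Z^{-1}|\sin x|^{1/2}e^{-x^2}$. It vanishes at infinitely many points, so it is not a bounded perturbation of a log-concave density. Set $\eta(x)=\max(|\sin x|,1/x)^{1/2}$. For large $x$, the tail $\mu([x,\infty))$ is of order $\eta(x)e^{-x^2}/x$ and $\int_0^x1/w$ is of order $e^{x^2}/(x\eta(x))$. Hence $B_+=B_-$ is finite and $\mu$ satisfies the complete inequality.
\end{example}

\subsection{The circle. Spheres and compact manifolds}

Cutting the circle at a point and applying Theorem~\ref{th:line} loses a factor $4$. In order to reach the optimal constant we use the heat flow. In this subsection $\mathcal M$ is a compact connected Riemannian manifold without boundary, of dimension $n\ge1$. We denote by $\mu$ its normalized volume and by $\lambda$ the first non-zero eigenvalue of $-\Delta$. Indices refer to an orthonormal frame, and $A_i$, $A_{ij}$ are covariant derivatives.

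To a smooth map $A:\mathcal M\to\cP_d$ we attach the matrices
$$\theta_i=A^{-1}A_i,\qquad K_{ij}=\tfrac12(\theta_i\theta_j+\theta_j\theta_i),\qquad W_{ij}=\tfrac12(\theta_i\theta_j-\theta_j\theta_i),\qquad H_{ij}=A^{-1}A_{ij}-K_{ij},$$
together with $\tau=\sum_iH_{ii}$ and $Q=\sum_iK_{ii}$. The tensors $H,K$ are symmetric in $i,j$, the tensor $W$ is antisymmetric, and
\begin{equation}\label{eq:dtheta}
\nabla_j\theta_i=H_{ij}+W_{ij},\qquad\tau=\sum_i\nabla_i\theta_i,\qquad A^{-1}\Delta A=\tau+Q .
\end{equation}
Norms and scalar products of these tensors are the Hilbert--Schmidt ones, computed after the conjugation $X\mapsto A^{1/2}XA^{-1/2}$. This conjugation makes $\theta_i,H_{ij},K_{ij}$ Hermitian and $W_{ij}$ skew-Hermitian. For instance $|\theta|^2=\sum_i\tr\theta_i^2$, $\langle H,K\rangle=\sum_{i,j}\tr H_{ij}K_{ij}$ and $|W|^2=-\sum_{i,j}\tr W_{ij}^2$. Finally we set $H^\circ_{ij}=H_{ij}-\delta_{ij}\tau/n$ and $K^\circ_{ij}=K_{ij}-\delta_{ij}Q/n$.

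In geometric terms, $|\theta|^2$ is the energy density and $\tau$ is the tension field of $A$, viewed as a map into the symmetric space $\cP_d$. This space has non-positive curvature. The next lemma rests on the barycenter argument which gives the Poincar\'e inequality for maps into such spaces, see e.g. \cite{IN}.

\begin{lemma}\label{lem:gap}
Every smooth $A:\mathcal M\to\cP_d$ satisfies $\int|\tau|^2d\mu\ge\lambda\int|\theta|^2d\mu$.
\end{lemma}

\begin{proof}
The function $B\mapsto\int\tr\log^2(B^{-1/2}AB^{-1/2})\,d\mu$ tends to infinity when $B$ leaves the compact subsets of $\cP_d$. So it has a minimizer $B$. Replacing $A$ by $B^{-1/2}AB^{-1/2}$ conjugates $\theta_i$ and $\tau$ by a constant matrix, and does not change $|\theta|$ or $|\tau|$. We may thus assume that $B=I$. The derivative at $s=0$ along $B=e^{sX}$ is $-2\int\tr(X\log A)\,d\mu$. Hence $G=\log A$ has mean zero.

At a given point, we work in an orthonormal basis where $G$ is diagonal, with eigenvalues $g_\alpha$. With $x=g_\alpha-g_\beta$ one has $(\theta_i)_{\alpha\beta}=(G_i)_{\alpha\beta}(1-e^{-x})/x$, the ratio being $1$ when $x=0$. Therefore
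$$\tr\theta_i^2=\sum_{\alpha,\beta}|(G_i)_{\alpha\beta}|^2\Big(\frac{\sinh(x/2)}{x/2}\Big)^2,\qquad
\tr G_i\theta_i=\sum_{\alpha,\beta}|(G_i)_{\alpha\beta}|^2\,\frac{\sinh x}{x}.$$
Since $1\le\sinh(y)/y\le\cosh y$, we get $\tr G_i^2\le\tr\theta_i^2\le\tr G_i\theta_i$. We integrate by parts and use that $G$ commutes with $A$:
$$\int|\theta|^2d\mu\le-\int\tr(G\tau)\,d\mu\le\Big(\int\tr G^2\,d\mu\Big)^{1/2}\Big(\int|\tau|^2d\mu\Big)^{1/2}.$$
The Poincar\'e inequality for the entries of $G$ gives $\lambda\int\tr G^2d\mu\le\int\sum_i\tr G_i^2\,d\mu\le\int|\theta|^2d\mu$. The result follows.
\end{proof}

The first identity in the next lemma is the integrated Bochner formula of Eells and Sampson \cite{ES}.

\begin{lemma}\label{lem:bochner}
Every smooth $A:\mathcal M\to\cP_d$ satisfies
\begin{align}
\Big(1-\frac1n\Big)\int|\tau|^2d\mu&=\int\Big(|H^\circ|^2+|W|^2+\sum_{i,j}\Ric_{ij}\tr\theta_i\theta_j\Big)d\mu,\label{eq:boch}\\
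\int\tr(\tau Q)\,d\mu&=-\frac{2n}{n+2}\int\langle H^\circ,K^\circ\rangle\,d\mu .\label{eq:cubic}
\end{align}
\end{lemma}

\begin{proof}
For scalar one-forms $\alpha,\beta$, two integrations by parts give
$$\int\operatorname{div}\alpha\,\operatorname{div}\beta\,d\mu=\int\sum_{i,j}\big(\nabla_j\alpha_i\,\nabla_i\beta_j+\Ric_{ij}\alpha_i\beta_j\big)\,d\mu .$$
We apply this to the entries of $\theta$. By \eqref{eq:dtheta}, $\sum_{i,j}\tr(\nabla_j\theta_i\nabla_i\theta_j)=|H|^2+|W|^2$. Since $|H|^2=|H^\circ|^2+|\tau|^2/n$, we obtain \eqref{eq:boch}. Next,
$$\int\tr(\tau Q)\,d\mu=-\int\sum_{i,j}\tr\big(\theta_j\nabla_j(\theta_i^2)\big)d\mu=-2\int\sum_{i,j}\tr\big((H_{ij}+W_{ij})K_{ij}\big)d\mu=-2\int\langle H,K\rangle\,d\mu .$$
As $\langle H,K\rangle=\langle H^\circ,K^\circ\rangle+\tr(\tau Q)/n$, this is \eqref{eq:cubic}.
\end{proof}

When $n=1$ the right side of \eqref{eq:cubic} vanishes. In higher dimension we control it after an integration over the shifts $A=F+r$.

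\begin{lemma}\label{lem:convex}
Let $F:\mathcal M\to\cP_d$ be smooth, and let $H,K,W$ be attached to $A=F+r$. At every point of $\mathcal M$,
$$\frac{2n}{n+2}\int_0^\infty\langle H^\circ,K^\circ\rangle\,dr\le\int_0^\infty\big(|H^\circ|^2+|W|^2\big)\,dr .$$
\end{lemma}

\begin{proof}
Both sides vanish for $n=1$, so let $n\ge2$. Fix a point and an orthonormal frame. For small $s$ set
$$\vartheta(s)=(A+sF_2)^{-1}(F_1+sF_{12}).$$
Then $\vartheta(0)=\theta_1$, $\vartheta'(0)=H_{12}+W_{12}$ and $\vartheta''(0)=-2\theta_2\vartheta'(0)$. Since $\theta_1\theta_2=K_{12}+W_{12}$ and $\tr K_{12}W_{12}=0$,
\begin{align*}
\frac12\frac{d^2}{ds^2}\Big|_{s=0}\tr\vartheta(s)^2&=\tr(H_{12}+W_{12})^2-2\tr\big((K_{12}+W_{12})(H_{12}+W_{12})\big)\\
&=|H_{12}|^2+|W_{12}|^2-2\langle H_{12},K_{12}\rangle .
\end{align*}
Now $\int_0^\infty\tr\vartheta(s)^2dr=|F_1+sF_{12}|^2_{F+sF_2}$ is convex in $s$, by Lemma~\ref{lem:norm}. Hence
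\begin{equation}\label{eq:pair}
\int_0^\infty\big(|H_{12}|^2+|W_{12}|^2-2\langle H_{12},K_{12}\rangle\big)\,dr\ge0 .
\end{equation}

We average over all orthonormal frames. The mean of $|W_{12}|^2$ is $|W|^2/(n(n-1))$. If $T$ is a real symmetric tensor with zero trace, the mean of $\sum_jT_{1j}^2$ is $|T|^2/n$ and the mean of $T_{11}^2$ is $2|T|^2/(n(n+2))$. So the mean of $T_{12}^2$ is $|T|^2/((n-1)(n+2))$. We apply this, and its polarized form, to the components of $H^\circ$ and $K^\circ$, noting that $H_{12}=H^\circ_{12}$ and $K_{12}=K^\circ_{12}$. After multiplication by $n(n-1)$, the average of \eqref{eq:pair} reads
$$\int_0^\infty\Big(\frac n{n+2}|H^\circ|^2+|W|^2-\frac{2n}{n+2}\langle H^\circ,K^\circ\rangle\Big)dr\ge0 ,$$
which implies the claim.
\end{proof}

\begin{theorem}\label{th:manifold}
Assume that $\Ric\ge\rho$ for some $\rho\in\dR$, and that $\kappa:=\rho+\lambda/n$ is positive. Then for every $d\ge1$ and every admissible $F:\mathcal M\to\cP_d$,
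$$\ent_\mu(F)\le\frac1{2\kappa}\int|\nabla F|_F^2\,d\mu .$$
In particular $C_{\rm c}=C_1=1/2$ on the circle $\dR/2\pi\dZ$, and $C_{\rm c}=C_1=1/(2n)$ on the unit sphere $\mathbb S^n$.
\end{theorem}

\begin{proof}
By approximation we may assume that $F$ is smooth. Let $F^t=e^{t\Delta}F$ and $A=F^t+r$. Set
$$J(t)=\int|\nabla F^t|^2_{F^t}\,d\mu=\int_0^\infty\!\!\int|\theta|^2\,d\mu\,dr .$$
All the integrands below are $O((1+r)^{-2})$, locally uniformly in $t$, so we may differentiate under the integrals. Let $Z=A^{-1}\partial_tA=\tau+Q$. Then $\partial_t\theta_i=\nabla_iZ+\theta_iZ-Z\theta_i$, and the commutator does not contribute to $\tr(\theta_i\partial_t\theta_i)$. An integration by parts gives
$$-\frac12J'(t)=\int_0^\infty\!\!\int\big(|\tau|^2+\tr(\tau Q)\big)\,d\mu\,dr .$$
We use \eqref{eq:cubic} with Lemma~\ref{lem:convex}, then \eqref{eq:boch}, and finally Lemma~\ref{lem:gap}:
\begin{align*}
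-\frac12J'(t)&\ge\int_0^\infty\!\!\int\big(|\tau|^2-|H^\circ|^2-|W|^2\big)\,d\mu\,dr\\
&\ge\int_0^\infty\!\!\int\Big(\frac{|\tau|^2}n+\rho|\theta|^2\Big)d\mu\,dr\ \ge\ \kappa J(t).
\end{align*}
In the second step we used that the matrix $(\tr\theta_i\theta_j)_{i,j}$ is positive semidefinite. Thus $J(t)\le e^{-2\kappa t}J(0)$. The function $t\mapsto\ent_\mu(F^t)$ has derivative $-J(t)$ and tends to $0$. Hence $\ent_\mu(F)=\int_0^\infty J\le J(0)/(2\kappa)$.

On $\mathbb S^n$, $n\ge1$, one has $\rho=n-1$ and $\lambda=n$, so $\kappa=n$. Conversely, testing on $1+\varepsilon g$, where $g$ is a first eigenfunction, gives $C_1\ge1/(2\lambda)$.
\end{proof}

\begin{remark}
For scalar functions the optimal constants of the circle and of spheres are due to Weissler \cite{We} and to Mueller and Weissler \cite{MW}. The use of the traceless Hessian, and its combination with the spectral gap, go back to Bakry and \'Emery \cite{BE} and to Rothaus \cite{Ro}. Their computations use the chain rule for powers of $F$, and Lemma~\ref{lem:convex} serves as a substitute for it.
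\end{remark}

\begin{example}
Let $N$ be a Hermitian matrix with integer eigenvalues and spectral projections $\Pi_k$. Let $A\in\cP_d$. Applying the inequality on the circle to $F(x)=e^{ixN}Ae^{-ixN}$ gives
$$D\Big(A\,\Big\|\sum_k\Pi_kA\Pi_k\Big)\le\frac12\tr\big([N,[N,A]]\log A\big).$$
So along the dephasing semigroup generated by $-[N,[N,\cdot\,]]$, the relative entropy to equilibrium is multiplied by at most $e^{-2t}$ in time $t$, whatever the dimension.
\end{example}

\section{Concentration of measure for matrices}

Complete inequalities are known to imply matrix concentration, see \cite{GJLL} and the recent work of Ercan \cite{Er}, where the bound includes an arbitrary matrix offset. We give a version of Herbst's argument which requires no regularity of the measure. As in \cite{Er}, the matrix mean is first fixed and then optimized. The new feature of the statement is that its hypothesis is scalar, and can be checked with Corollary~\ref{cor:bg}.

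\begin{theorem}\label{th:conc}
Let $\mu_1,\dots,\mu_n$ be absolutely continuous probability measures on $\dR$. Assume that $\ent_{\mu_i}(f)\le C\int(f')^2/f\,d\mu_i$ for every $i$ and every admissible scalar function $f$. Let $\mu=\mu_1\otimes\dots\otimes\mu_n$. Then every admissible $F:\dR^n\to\cP_d$ satisfies
\begin{equation}\label{eq:prod}
\ent_\mu(F)\le C\int|\nabla F|_F^2\,d\mu .
\end{equation}
Moreover, let $G$ be a $\mathcal C^1$ function on $\dR^n$ with values in the Hermitian $d\times d$ matrices, such that $\sum_i(\partial_iG)^2\le vI$ everywhere. Then for every Hermitian matrix $L$ and all $t,r>0$,
\begin{equation}\label{eq:laplace}
\int\tr e^{L+t(G-\mu(G))}\,d\mu\le e^{Cvt^2}\tr e^L,\qquad
\mu\big(\lambda_{\max}(G-\mu(G))\ge r\big)\le d\,e^{-r^2/(4Cv)} .
\end{equation}
\end{theorem}

\begin{proof}
Since $\ent_\mu(F)=\int D(F\|\mu(F))\,d\mu$ and $D$ is jointly convex, the entropy is convex in $F$. Hence
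$$\ent_{\mu_1\otimes\mu_2}(F)=\int\ent_{\mu_1}(F)\,d\mu_2+\ent_{\mu_2}\Big(\int F\,d\mu_1\Big)\le\int\ent_{\mu_1}(F)\,d\mu_2+\int\ent_{\mu_2}(F)\,d\mu_1 .$$
This is the subadditivity property of \cite{CT}. By induction and Theorem~\ref{th:line} we get \eqref{eq:prod}.

Assume first that $G$ is bounded and that $\mu(G)=0$. Fix $S\in\cP_d$ with $\tr S=1$, and define
$$\Lambda(t)=\min_Y\Big\{\int\tr e^{Y+tG}d\mu-\tr SY\Big\}+\tr S\log S-1,$$
where $Y$ ranges over Hermitian matrices. The expression in braces tends to infinity with $Y$, so the minimum is attained at some $Y_t$. The first order condition says that $F_t=e^{Y_t+tG}$ has mean $S$. For any admissible $F$ with mean $S$, the inequality $\int D(F\|F_t)\,d\mu\ge0$ reads
\begin{equation}\label{eq:var}
t\int\tr(FG)\,d\mu-\ent_\mu(F)\le\Lambda(t),
\end{equation}
with equality for $F=F_t$. By Duhamel's formula, and the arithmetic-geometric mean inequality in an eigenbasis of $F_t$,
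$$|\partial_iF_t|^2_{F_t}=t^2\int_0^1\tr\big(F_t^s\,\partial_iG\,F_t^{1-s}\,\partial_iG\big)\,ds\le t^2\tr\big(F_t(\partial_iG)^2\big).$$
So \eqref{eq:prod} gives $\ent_\mu(F_t)\le Cvt^2$. For $q\in(0,1)$ we apply \eqref{eq:var} to $F_t$, at the parameters $qt$ and $t$:
$$\frac{\Lambda(t)}t-\frac{\Lambda(qt)}{qt}\le\Big(\frac1{qt}-\frac1t\Big)\ent_\mu(F_t)\le Cvt\,\frac{1-q}q .$$
The choice $Y=\log S$ shows that $\Lambda(t)\le O(t^2)$ as $t\to0$, because $\mu(G)=0$. Summing the last display over $t,qt,q^2t,\dots$ and letting $q$ tend to $1$, we obtain $\Lambda(t)\le Cvt^2$.

Now let $Z=\int\tr e^{L+tG}d\mu$ and $F=e^{L+tG}/Z$. We apply the above with $S=\mu(F)$:
$$\log Z=t\int\tr(FG)\,d\mu-\ent_\mu(F)+\tr S(L-\log S)\le Cvt^2+\log\tr e^L,$$
where we also used $D(S\|e^L/\tr e^L)\ge0$. This is the first bound in \eqref{eq:laplace}.

In general, let $\chi_R$ be a bounded smooth function with $0\le\chi_R'\le1$, equal to the identity on $[-R,R]$. The function $G_R(x)=G(\chi_R(x_1),\dots,\chi_R(x_n))$ is bounded and satisfies the same hypothesis as $G$. The measures $\mu_i$ have Gaussian tails and $G$ is Lipschitz, so $\mu(G_R)$ tends to $\mu(G)$ as $R\to\infty$. We conclude by Fatou's lemma. The tail bound follows from Markov's inequality, with $L=0$ and $t=r/(2Cv)$.
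\end{proof}

For the standard Gaussian measure $C=1/2$, and linear scalar functions show that the factor $e^{Cvt^2}$ cannot be improved. The theorem applies in particular to products of the measure of Example~\ref{ex:sin}.

\begin{remark}
The proof of \eqref{eq:laplace} for bounded $G$ only uses \eqref{eq:prod}. By Theorem~\ref{th:manifold}, these bounds therefore hold with $C=1/2$ on every torus $(\dR/2\pi\dZ)^n$, and with $C=1/(2n)$ on $\mathbb S^n$.
\end{remark}

\section{Appendix on the relative entropy of matrices}

The function $D$ is non-negative (Klein's inequality) and jointly convex on $\cP_d^2$, the latter being a classical consequence of Lieb's concavity theorem \cite{Li}. The derivative of the logarithm at $A$ in the direction $X$ is $\int_0^\infty(A+r)^{-1}X(A+r)^{-1}dr$. This explains the identity $\tr(\partial_iF\,\partial_i\log F)=|\partial_iF|_F^2$.

\begin{lemma}\label{lem:norm}
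Let $A,B\in\cP_d$ and let $X$ be Hermitian.
\begin{enumerate}
\item $D(A\|B)+D(B\|A)=\int_0^1|A-B|^2_{B+s(A-B)}\,ds$.
\item If $B\le cA$ then $|X|_A^2\le c\,|X|_B^2$.
\item {\rm (Lieb \cite{Li})} The map $(A,X)\mapsto|X|_A^2$ is jointly convex.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion follows by integrating the derivative of the logarithm along the segment. For the second one, note that $\tr(RXR'X)$ is non-decreasing in each of $R,R'\ge0$, and that inversion reverses the order. So $|X|_A^2\le|X|^2_{B/c}=c|X|_B^2$. The third one follows from the convexity of $D$, since $|X|_A^2=\lim_{s\to0}2s^{-2}D(A+sX\|A)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cake}]
Let $\kappa_1(r),\dots,\kappa_d(r)>0$ be the eigenvalues of $(S+r)^{-1}(A+r)$. The quantity $D(A+r\|S+r)$ tends to $0$ as $r\to\infty$. Differentiating it in $r$ and integrating back gives
$$D(A\|S)=\int_0^\infty\sum_i\big(\kappa_i(r)-1-\log\kappa_i(r)\big)\,dr .$$
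For $\kappa>0$ one has
$$\kappa-1-\log\kappa=\int_0^1\ind_{\kappa<\gamma}\,(1-\gamma)\frac{d\gamma}\gamma+\int_1^\infty\ind_{\kappa>\gamma}\,(\gamma-1)\frac{d\gamma}\gamma .$$
Let $\gamma>1$. By Sylvester's law of inertia, the number of indices with $\kappa_i(r)>\gamma$ is the number of positive eigenvalues of $A+r-\gamma(S+r)$. This is the number of eigenvalues of $A-\gamma S$ which exceed $(\gamma-1)r$, and its integral in $r$ is $\tr(A-\gamma S)_+/(\gamma-1)$. In the same way, for $\gamma<1$ the number of indices with $\kappa_i(r)<\gamma$ has integral $\tr(A-\gamma S)_-/(1-\gamma)$. Formula \eqref{eq:frenkel} follows by Tonelli's theorem.

Next we replace $A$ by $A+sX$ in \eqref{eq:frenkel} and differentiate at $s=0$. The left side gives $\tr X(\log A-\log S)$. When $A-\gamma S$ is invertible, the derivatives of $\tr(A+sX-\gamma S)_+$ and $\tr(A+sX-\gamma S)_-$ are $\tr(X\{A>\gamma S\})$ and $\tr(X\{A>\gamma S\})-\tr X$ respectively. Both traces are Lipschitz in $s$, uniformly in $\gamma$. For small $s$ the integrands vanish outside a fixed compact subset of $(0,\infty)$. Dominated convergence yields \eqref{eq:cake}.
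\end{proof}

\noindent
{\it Mathematics Subject Classification}: 26D10, 60E15, 47A63, 60B20.\\
{\it Keywords}: logarithmic Sobolev inequalities, matrix entropy, Hardy inequalities, concentration.

\end{document}
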